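\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact bounds on the ``external field'' in Modified Gravity (MOG)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the ``external field effect'' of Moffat's modified gravity (MOG) for arbitrary moving, nonspherical matter in a spatially flat expanding universe. Retardation is treated exactly and there is no cutoff at last scattering. We derive an identity that expresses a time average of the vector field's potential through the matter within a distance $R$, with a remainder of order $\mu Re^{-\mu R}$, where $\mu^{-1}$ is the range of the field. The exponent is optimal. For typical parameters, everything beyond 2~Mpc changes the mean radial acceleration at 50~kpc by less than $1.4\times10^{-25}~{\rm m/s^2}$, even if the vector field carries the entire critical density. The contribution of nearer matter, averaged over directions, is always inward, and we find its sharp upper bound. A corresponding bound holds at the center of spherically symmetric solutions of the full nonlinear field equations.
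\end{abstract}

\section{Introduction}

Scalar-Tensor-Vector Gravity, or MOG \cite{Moffat2006}, combines an enhanced gravitational constant with a repulsive force of finite range, carried by a massive vector field. The resulting acceleration law has been fitted to the rotation curves of galaxies without dark matter \cite{MoffatRahvar}.

Whenever a force departs from the inverse square law, the internal motions of a galaxy can depend on the matter around it. In Modified Newtonian Dynamics (MOND) this ``external field effect'' (EFE; \cite{BM}) lowers the outer parts of rotation curves. A detection has been reported \cite{Chae}, although a recent study of dwarf galaxies finds weak evidence against it \cite{Beck}. The presence of an EFE in MOG was noted in \cite{MannheimMoffat}, and its size was estimated by Moffat and Toth \cite{MT}. They integrated the static force law over homogeneous shells out to the surface of last scattering, and obtained $2.9\times10^{-15}~{\rm m/s^2}$ at a galactocentric distance of 50~kpc. An exact cosmological solution with a central mass is also known, but it neglects the mass of the vector field \cite{PerezRomero}.

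The estimate of \cite{MT}, the best that we know of, is not a bound. Real environments are neither homogeneous nor at rest, and the early universe was assumed to contribute little. Moreover, the static law misses the oscillating part of a massive vector field, which need not be screened (see, e.g., \cite{Damski}). Excitations of this field have even been proposed as a major constituent of the early universe \cite{Moffat2026}.

Here we remove these restrictions. Our main result is the identity (\ref{eq:main}), which holds for every solution of the vector field equation on a flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) background. From it we obtain the bound (\ref{eq:far}) on the distant universe, the sign of the effect of nearby matter, and the sharp bounds (\ref{eq:dens}), (\ref{eq:neighbor}) and (\ref{eq:point}) on its magnitude. We then show that the exponential rate cannot be improved and, in spherical symmetry, we dispense with the fixed background.

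The tools are classical. We use spherical means and Riemann's method \cite{CH}, with the roles of time and radius exchanged. In Minkowski spacetime our identity is a mean value theorem of \'Asgeirsson's type \cite{Asgeirsson}, its weight is Kaiser's window \cite{Kaiser}, and its static case is the mean value formula for Yukawa potentials \cite{Kuznetsov}. The nonlinear argument is a hyperbolic maximum principle of the kind described in \cite{PW}. What we add is the construction for a massive vector field in an expanding or self-gravitating spacetime, and the bounds that follow.

\section{The MOG field equations and acceleration}

We set $c=1$ and use the signature $(-,+,+,+)$. As in \cite{MT}, the parameters $\alpha$ and $\mu$ are constants. With $G=(1+\alpha)G_N$ and $\kappa=\sqrt{\alpha G_N}$, the metric obeys Einstein's equations with coupling $G$. The vector field and test particles obey
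\begin{align}
\nabla_\nu B^{\mu\nu}+\mu^2\phi^\mu=4\pi\kappa J^\mu,\qquad
u^\nu\nabla_\nu u^\mu=\kappa B^\mu{}_\nu u^\nu,\label{eq:proca}
\end{align}
where $B_{\mu\nu}=\partial_\mu\phi_\nu-\partial_\nu\phi_\mu$ and $J^\mu$ is the conserved, future-directed current of rest mass. Conservation of $J^\mu$ implies $\nabla_\mu\phi^\mu=0$. All fields are taken to be smooth. For a static point mass in the weak field limit, these equations give the potential $-(GM-\kappa^2Me^{-\mu r})/r$.

In an orthonormal frame, the energy density of the vector field is
\begin{align}
{\cal E}=\frac{1}{8\pi}\left({\bf E}^2+{\bf B}^2+\mu^2\phi_0^2+\mu^2|\boldsymbol\phi|^2\right),\label{eq:energy}
\end{align}
with ${\bf E}$ and ${\bf B}$ the electric and magnetic parts of $B_{\mu\nu}$.

For numerical values we use those of \cite{MT}: $\alpha=10$, $\mu^{-1}=50$~kpc and $H_0=70$~km/s/Mpc. The critical density is then $\rho_0=3H_0^2/8\pi G=8.4\times10^{-28}~{\rm kg/m^3}$. Writing ${\cal E}=\Delta\rho_0$, we have
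\begin{align}
\kappa\sqrt{8\pi{\cal E}}=\sqrt{\frac{3\alpha\Delta}{1+\alpha}}\,cH_0=1.12\times10^{-9}\sqrt\Delta~\frac{\rm m}{{\rm s}^2}.\label{eq:scale}
\end{align}
In a flat universe whose other constituents have nonnegative energy, the Friedmann equation limits the cosmic mean of $\Delta$ to 1. The acceleration (\ref{eq:scale}) can therefore exceed galactic accelerations, and its irrelevance to galaxies needs to be demonstrated.

\section{The cosmological background}

Until Section~\ref{sec:nonlinear} we work, like \cite{MT}, in the first-order approximation. The vector field propagates on the background $ds^2=a^2(\eta)(-d\eta^2+d{\bf x}^2)$, and the perturbation of the metric is the Newtonian potential $\Phi$ of the density contrast, with coupling $G$.

The metric part of the problem is known \cite{CFV,CG}. In terms of ${\bf r}=a{\bf x}$, cosmic time and $H=\dot a/a$, a slow particle has the Lagrangian $\frac12|\dot{\bf r}-H{\bf r}|^2-\Phi$, so that
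\begin{align}
\ddot{\bf r}=(\dot H+H^2){\bf r}-\nabla\Phi=\frac{\ddot a}{a}\,{\bf r}-\nabla\Phi.\label{eq:cosmo}
\end{align}
This replaces the term $2H^2r$ of \cite{MT}. In particular, the mixed term of the metric contributes $\dot H{\bf r}$ although it has no curl. For $\ddot a/a=0.55H_0^2$, the cosmological acceleration at 50~kpc is $4.4\times10^{-15}~{\rm m/s^2}$. By Gauss's theorem, matter outside a sphere adds nothing to the mean of $\partial_r\Phi$ over that sphere. The violation of the shell theorem thus resides in the vector field.

Write $\phi_\mu dx^\mu=-\psi\,d\eta+{\bf A}\cdot d{\bf x}$, and let a prime denote $\partial_\eta$. From now on ${\bf E}=-\nabla\psi-{\bf A}'$ and ${\bf B}=\nabla\times{\bf A}$ are comoving components. Let $n\ge0$ and ${\bf j}$ be the comoving density and flux of rest mass, and put $m(\eta)=\mu a(\eta)$. The field equation in (\ref{eq:proca}) and its divergence become
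\begin{align}
\nabla\cdot{\bf E}+m^2\psi&=4\pi\kappa n,\label{eq:gauss}\\
\nabla\times{\bf B}-{\bf E}'+m^2{\bf A}&=4\pi\kappa{\bf j},\label{eq:ampere}\\
(m^2\psi)'+m^2\nabla\cdot{\bf A}&=0.\label{eq:lorenz}
\end{align}
We introduce the screening density $s=m^2\psi/4\pi\kappa$, so that $\nabla\cdot{\bf E}=4\pi\kappa(n-s)$. Substituting $\nabla\cdot{\bf E}=-\nabla^2\psi-\nabla\cdot{\bf A}'$ and using (\ref{eq:lorenz}), we obtain a closed equation:
\begin{align}
Ds=n,\qquad Dh\equiv h+\left(\frac{h'}{m^2}\right)'-\frac{\nabla^2h}{m^2}.\label{eq:D}
\end{align}
The flux ${\bf j}$ has dropped out, so this equation holds however fast the matter moves.

For homogeneous matter, the homogeneous and isotropic solution is $s=n={\rm const}$ with ${\bf E}={\bf B}=0$. The force from the shells outside a given radius is then cancelled exactly by the force from those inside, and only (\ref{eq:cosmo}) remains.

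\section{The time-averaged vector field}

Let $\eta=0$ be the epoch of interest, with $a(0)=1$, and fix a radius $R$. For any smooth function $h$, the substitution $h=mf$ gives
\begin{align}
f''-\nabla^2f+qf=mDh,\qquad q=m^2-m\left(\frac1m\right)''=a^2(\mu^2+\dot H).\label{eq:f}
\end{align}
Our only condition on the expansion history is that $q>0$ for $|\eta|\le R$. At present this holds by about ten orders of magnitude. On this interval we define
\begin{align}
\lambda^2=\min q,\qquad m_-=\min m,\qquad m_+=\max m,\qquad\beta=m_+^2/m_-^2.
\end{align}

We first construct a function $U(y,\eta)$ on $|\eta|\le y\le R$ such that
\begin{align}
U_{yy}-U_{\eta\eta}=qU,\qquad U(y,\pm y)=1,\label{eq:U}
\end{align}
where subscripts denote derivatives. In the variables $p_\pm=(y\pm\eta)/2$, this is the Volterra equation
\begin{align}
U=1+\int_0^{p_+}\!\!\int_0^{p_-}qU\,d\tilde p_-\,d\tilde p_+.\label{eq:volterra}
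\end{align}
Its iteration series has positive terms, each of which increases with $q$. For constant $q$ the series sums to $I_0\big(\sqrt{q(y^2-\eta^2)}\big)$, so it converges for any bounded $q$. Differentiating (\ref{eq:volterra}) shows that $U$ is smooth and nondecreasing in $p_+$ and $p_-$. Consequently,
\begin{align}
U_y\ge0,\qquad U\ge I_0\left(\lambda\sqrt{y^2-\eta^2}\right),\qquad\int_{-y}^yU\,d\eta\ge\frac{2\sinh\lambda y}{\lambda},\label{eq:Ubounds}
\end{align}
where the last inequality follows by integrating the Bessel series term by term.

Let $[f]_\xi$ be the mean of $f$ over the sphere of radius $\xi$ centered on a point ${\bf x}$. By (\ref{eq:f}), the function $z(\xi,\eta)=\xi[f]_\xi$ satisfies
\begin{align}
z_{\xi\xi}=z_{\eta\eta}+qz-\xi[mDh]_\xi,\qquad z(0,\eta)=0,\qquad z_\xi(0,\eta)=f(\eta,{\bf x}).
\end{align}
With $y=R-\xi$, consider
\begin{align}
Q(\xi)=\int_{-y}^y\left(Uz_\xi+U_yz\right)d\eta+z(\xi,y)+z(\xi,-y).
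\end{align}
The $\xi$-derivative of the integrand is
\begin{align}
Uz_{\xi\xi}-U_{yy}z=\partial_\eta\left(Uz_\eta-U_\eta z\right)-U\xi[mDh]_\xi.
\end{align}
At $\eta=\pm y$ we have $U=1$ and $U_y\pm U_\eta=0$. There, the moving limit and the total derivative together contribute $-(z_\xi\mp z_\eta)$ to $dQ/d\xi$, which cancels the derivative of $z(\xi,\pm y)$. Hence
\begin{align}
\frac{dQ}{d\xi}=-\int_{-y}^yU\xi[mDh]_\xi\,d\eta.\label{eq:dQ}
\end{align}
The end values are $Q(0)=\int_{-R}^RU(R,\eta)f(\eta,{\bf x})\,d\eta$ and $Q(R)=2R[f]_R$, the latter evaluated at $\eta=0$.

We now define a time average, a kernel and a number:
\begin{align}
\langle h\rangle&=\frac1N\int_{-R}^R\frac{U(R,\eta)}{m(\eta)}\,h(\eta,{\bf x})\,d\eta,\qquad
N=\int_{-R}^R\frac{U(R,\eta)}{m(\eta)}\,d\eta,\label{eq:avg}\\
K(\eta,\boldsymbol\xi)&=\frac{m(\eta)\,U(R-|\boldsymbol\xi|,\eta)}{4\pi N|\boldsymbol\xi|},\qquad\epsilon=\frac{2R}{\mu N}.
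\end{align}
The kernel is set to zero outside the double cone $|\boldsymbol\xi|+|\eta|<R$, and we write $K\star n=\iint K(\eta,\boldsymbol\xi)\,n(\eta,{\bf x}+\boldsymbol\xi)\,d^3\xi\,d\eta$. Integrating (\ref{eq:dQ}) from 0 to $R$ and dividing by $N$ gives
\begin{align}
\langle h\rangle=K\star Dh+\epsilon[h]_R,\label{eq:general}
\end{align}
where the last term is again evaluated at $\eta=0$. Setting $h=s$, and using (\ref{eq:Ubounds}) to bound $N$ from below, we arrive at our main result:
\begin{align}
\boxed{\ \langle s\rangle=K\star n+\epsilon[s]_R,\qquad0<\epsilon\le\sqrt\beta\,\frac{\lambda R}{\sinh\lambda R}.\ }\label{eq:main}
\end{align}
No initial or boundary conditions were imposed. All matter outside the double cone, including matter behind the surface of last scattering, enters through the last term alone. So does any primordial vector field.

We need three properties of the kernel. First, $K$ is nonnegative and, at each $\eta$, nonincreasing in $|\boldsymbol\xi|$, by (\ref{eq:Ubounds}). Second, taking $h=1$ in (\ref{eq:general}) gives $K\star1=1-\epsilon$. Third, its time integral is dominated by a Yukawa kernel:
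\begin{align}
\Gamma(\boldsymbol\xi)\equiv\int K\,d\eta\le\beta Y(\boldsymbol\xi),\qquad Y(\boldsymbol\xi)=\frac{m_-^2e^{-m_-|\boldsymbol\xi|}}{4\pi|\boldsymbol\xi|}.\label{eq:Gamma}
\end{align}
To prove this, take any smooth $\chi({\bf x})\ge0$ of compact support, and let $h\ge0$ be its convolution with $Y$. This static function obeys $\nabla^2h=m_-^2(h-\chi)$, so
\begin{align}
Dh=\left(1-\frac{m_-^2}{m^2}\right)h+\frac{m_-^2}{m^2}\chi\ge\frac\chi\beta.
\end{align}
At the origin, (\ref{eq:general}) now gives $\int Y\chi\ge\beta^{-1}\int\Gamma\chi$. Since $\chi$ is arbitrary and both kernels are continuous for $\boldsymbol\xi\ne0$, (\ref{eq:Gamma}) follows.

As $\int Y=1$ and $\int\Gamma=1-\epsilon$, it also follows that
\begin{align}
\int|\Gamma-Y|\,d^3\xi\le2(\beta-1)+\epsilon.\label{eq:L1}
\end{align}
For $R=2$~Mpc we have $H_0R=4.7\times10^{-4}$ and $\lambda R>39.98$, so that
\begin{align}
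\beta<1.002,\qquad\epsilon<3.5\times10^{-16}.\label{eq:numbers}
\end{align}
The average (\ref{eq:avg}) has a positive weight and extends over 13~Myr. This is short compared with the orbital period, which is 1.4~Gyr at 50~kpc for a speed of 220~km/s.

\section{MOG acceleration}

The vector field accelerates a comoving particle at the rate $\kappa{\bf E}/a^2$, and $a^2$ is within 0.1\% of unity during the average. Let $g(r)$ be the outward component of $\kappa\langle{\bf E}\rangle$, averaged over the sphere $|{\bf x}|=r$. For a static spherical system, this is the vector part of the acceleration studied in \cite{MT}. Gauss's theorem gives
\begin{align}
g(r)=\frac{\kappa^2}{r^2}\int_{|{\bf x}|<r}\langle n-s\rangle\,d^3x.
\end{align}
We split $n=n_{\rm in}+n_{\rm out}$ into its parts inside and outside the sphere. Then (\ref{eq:main}) gives the exact decomposition $g=a_{\rm in}-a_{\rm ext}+a_{\rm far}$, with
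\begin{align}
a_{\rm in}&=\frac{\kappa^2}{r^2}\int_{|{\bf x}|<r}\big(\langle n_{\rm in}\rangle-K\star n_{\rm in}\big)\,d^3x,\\
a_{\rm ext}&=\frac{\kappa^2}{r^2}\int_{|{\bf x}|<r}K\star n_{\rm out}\,d^3x,\\
a_{\rm far}&=-\frac{\epsilon\kappa^2}{r^2}\int_{|{\bf x}|<r}[s]_R\,d^3x.
\end{align}
The first term involves only the matter inside the sphere. The other two constitute the EFE.

We begin with the distant universe. Let ${\cal E}_R=\Delta\rho_0$ be an upper bound for $[{\cal E}]_R$ at $\eta=0$, for all centers ${\bf x}$ in the galaxy. Since $\mu^2\psi^2\le8\pi{\cal E}$ at that time, the Cauchy--Schwarz inequality gives
\begin{align}
\big|[s]_R\big|\le\frac{\mu\sqrt{8\pi{\cal E}_R}}{4\pi\kappa}.\label{eq:sR}
\end{align}
Therefore, using (\ref{eq:scale}) and (\ref{eq:numbers}) for the numerical value,
\begin{align}
|a_{\rm far}|\le\frac{\epsilon\mu r}{3}\,\kappa\sqrt{8\pi{\cal E}_R}<1.4\times10^{-25}\sqrt\Delta\left(\frac{r}{50~{\rm kpc}}\right)\frac{\rm m}{{\rm s}^2}.\label{eq:far}
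\end{align}
The value of $\Delta$ is unimportant: even $\Delta=10^{10}$ leaves this five orders of magnitude below the cosmological term in (\ref{eq:cosmo}).

Next we consider nearby matter. Because $K\ge0$ and $n\ge0$,
\begin{align}
a_{\rm ext}\ge0\label{eq:sign}
\end{align}
for every distribution and state of motion. Apart from (\ref{eq:far}), the mean force due to outside matter always points inward. The mean over a sphere equals the mean over a ring, averaged over all orientations of the ring. Hence, in a sample of disks oriented at random with respect to their surroundings, the EFE of MOG raises the mean centripetal acceleration. It cannot reproduce the systematic decline attributed to the EFE in \cite{Chae}.

For an upper bound, write $a_{\rm ext}=\kappa^2r^{-2}\iint P\,n_{\rm out}\,d^3x_1\,d\eta$, where
\begin{align}
P(\eta,r_1)=\int_{|{\bf x}|<r}K(\eta,{\bf x}_1-{\bf x})\,d^3x,\qquad r_1=|{\bf x}_1|.
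\end{align}
For $\xi<r_1$, the mean of $Y({\bf x}_1-{\bf x})$ over the sphere $|{\bf x}|=\xi$ is $Y({\bf x}_1)\sinh(m_-\xi)/(m_-\xi)$. Integrating over $\xi$ and using (\ref{eq:Gamma}), we find for $r_1\ge r$ that
\begin{align}
\int P\,d\eta\le\beta F(m_-r)\,\frac{e^{-m_-r_1}}{m_-r_1},\qquad F(x)=x\cosh x-\sinh x.\label{eq:P}
\end{align}
If $n_{\rm out}\le\rho_*$ wherever $P\ne0$, integration over ${\bf x}_1$ yields, with $x=m_-r$,
\begin{align}
a_{\rm ext}\le\frac{4\pi\beta\kappa^2\rho_*}{m_-}\,\frac{(1+x)e^{-x}F(x)}{x^2}.\label{eq:dens}
\end{align}
At $r=50$~kpc the right-hand side is $2.9\times10^{-15}(\rho_*/\rho_0)~{\rm m/s^2}$. The value estimated in \cite{MT} is thus, to this accuracy, the largest that any environment with density at most $\rho_0$ can produce.

A companion galaxy is better described by its mass. Suppose that a mass $M$ moves arbitrarily but stays at distances $r_1\ge d>r$ during the average. The function $P$ is nonincreasing in $r_1$. Indeed, $K$ is a positive superposition of indicator functions of concentric balls, and the overlap of two balls shrinks as they separate. The contribution of this mass is therefore at most $\kappa^2r^{-2}M\int P(\eta,d)\,d\eta$, and (\ref{eq:P}) gives
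\begin{align}
a_{\rm ext}\le\beta\kappa^2M\,\frac{F(m_-r)\,e^{-m_-d}}{m_-r^2d}.\label{eq:neighbor}
\end{align}
For $M=10^{11}M_\odot$ and $r=50$~kpc, this is $1.4\times10^{-12}~{\rm m/s^2}$ at $d=100$~kpc, and less than $10^{-16}~{\rm m/s^2}$ at $d=500$~kpc.

Both bounds are sharp. In the limit of no expansion and large $R$, (\ref{eq:L1}) shows that $\Gamma\to Y$. Equality is then reached by uniform matter in (\ref{eq:dens}) and by a mass at rest in (\ref{eq:neighbor}). For comparison, the centripetal acceleration at 50~kpc is $3.1\times10^{-11}~{\rm m/s^2}$ for a speed of 220~km/s. Any environment with $\rho_*\le100\rho_0$ changes it by less than 1\%, whereas the companion at 100~kpc changes it by 4\%.

We can also bound the effect at a single point. A particle with velocity ${\bf v}=d{\bf x}/d\eta$ and comoving momentum per unit mass ${\bf p}=a{\bf v}/\sqrt{1-v^2}$ obeys
\begin{align}
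\frac{d}{d\eta}({\bf p}+\kappa{\bf A})=-\kappa\nabla(\psi-{\bf v}\cdot{\bf A}),
\end{align}
with ${\bf v}$ held fixed in the gradient. The term $\kappa{\bf A}$ does not accumulate. By (\ref{eq:energy}), it shifts the velocity of a slow particle by at most $\kappa\sqrt{8\pi{\cal E}}/\mu$, which is $5.8\sqrt{{\cal E}/\rho_0}$~km/s. To leading order in $v$, the secular force derives from the averaged potential
\begin{align}
\Psi=\kappa\langle a^2\psi\rangle=\frac{4\pi\kappa^2}{\mu^2}\big(K\star n+\epsilon[s]_R\big)\equiv\Psi_{\rm loc}+\Psi_{\rm far}.
\end{align}
By (\ref{eq:sR}), at every point of the galaxy,
\begin{align}
|\Psi_{\rm far}|\le\frac{\epsilon\kappa\sqrt{8\pi{\cal E}_R}}{\mu}<6.1\times10^{-4}\sqrt\Delta~\frac{{\rm m}^2}{{\rm s}^2}.\label{eq:Psifar}
\end{align}
By the divergence theorem, the mean of $\nabla\Psi_{\rm far}$ over a ball of radius $b$ is at most $3\sup|\Psi_{\rm far}|/2b$ in magnitude. This is $3\times10^{-20}\sqrt\Delta~{\rm m/s^2}$ even for $b=1$~pc.

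Now take any component of the matter with $0\le n\le\rho_*$. Since $K$ is radially nonincreasing, its derivative in a given direction is positive on one half-space and negative on the other. Each half contributes, in absolute value, the integral of $K$ over the dividing plane. The integral of $Y$ over that plane is $m_-/2\le\mu/2$. By (\ref{eq:Gamma}), this component therefore satisfies
\begin{align}
|\nabla\Psi_{\rm loc}|\le\frac{2\pi\beta\kappa^2\rho_*}{\mu}\simeq5.4\times10^{-15}\left(\frac{\rho_*}{\rho_0}\right)\frac{\rm m}{{\rm s}^2}.\label{eq:point}
\end{align}
In the same limit as before, equality holds on the boundary of a uniformly filled half-space.

\section{The limits of screening}

Our bounds use both a large region and a long average. Both are necessary, as we can already see in Minkowski spacetime, where $\epsilon=\mu R/\sinh\mu R$.

The static, source-free field $\psi\propto\sinh(\mu|{\bf x}|)/(\mu|{\bf x}|)$ satisfies $\psi(0)=\epsilon[\psi]_R$. No choice of time average can therefore reduce the coefficient $\epsilon$ in (\ref{eq:main}).

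Next, consider an average with any probability measure $w$ supported on $|t|\le T$. The longitudinal wave
\begin{align}
\psi=C\cos(kx^1-\omega t),\qquad A^1=\frac\omega k\,\psi,\qquad\omega^2=k^2+\mu^2,
\end{align}
solves (\ref{eq:gauss})--(\ref{eq:lorenz}) without sources. By (\ref{eq:energy}), its maximum energy density is given by $8\pi{\cal E}_{\max}=\mu^2C^2(2k^2+\mu^2)/k^2$. Its average $\bar\psi$ at the origin thus satisfies
\begin{align}
\frac{\mu|\bar\psi|}{\sqrt{8\pi{\cal E}_{\max}}}=|W(k)|,\qquad
W(k)=\frac{k}{\sqrt2\,k+i\mu}\int\cos\left(t\sqrt{k^2+\mu^2}\right)dw(t).
\end{align}
The function $W$ is analytic and of exponential type at most $T$ in the upper half-plane, and it is bounded on the real axis. For such a function, the Phragm\'en--Lindel\"of theorem \cite{Boas} states that $|W(k)|\le e^{T\,{\rm Im}\,k}\sup_{\mathbb R}|W|$. Since $W(i\mu)=1/(1+\sqrt2)$, we conclude that
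\begin{align}
\sup_{k\in{\mathbb R}}|W(k)|\ge\frac{e^{-\mu T}}{1+\sqrt2}.\label{eq:lower}
\end{align}

Our average has $T=R$, and (\ref{eq:Psifar}) has the factor $\epsilon\simeq2\mu Te^{-\mu T}$. No average of the same duration can improve the exponent, and the most that can be gained is a factor of about $5\mu T$. For $T=0$, (\ref{eq:lower}) shows that the instantaneous potential admits no exponential bound of this kind at all.

\section{Beyond the first-order approximation}\label{sec:nonlinear}

Finally, we let the vector field and the matter determine the geometry. Consider any smooth, spherically symmetric solution of the full equations with a regular center:
\begin{align}
ds^2=-\Omega^2dt_-dt_++r^2(d\theta^2+\sin^2\theta\,d\varphi^2).
\end{align}
Here $r$ is the areal radius and the center is at $t_+=t_-$. In this section, $\nabla$ and $\Box=-4\Omega^{-2}\partial_-\partial_+$ refer to the two-dimensional metric.

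Let $\varrho$ and $p_r$ be the total energy density and radial pressure, including the vector field and any cosmological constant. Write the Misner--Sharp mass as $\frac{4\pi}3\bar\varrho r^3$ and put $\gamma=8\pi G\bar\varrho$. Einstein's equations give \cite{MS,Hayward}
\begin{align}
|\nabla r|^2=1-\frac{\gamma r^2}{3},\qquad\Box r=\frac{\gamma r}{3}-4\pi Gr(\varrho-p_r).\label{eq:einstein}
\end{align}

The currents $J^\mu$ and $\mu^2\phi^\mu/4\pi\kappa$ are conserved. Let $M$ and $S$ be their charges inside a symmetry sphere. By (\ref{eq:proca}), the radial field is $E=\kappa(M-S)/r^2$. At the center, $S/r^3\to4\pi\sigma/3$, which defines the central screening density $\sigma$. The vector force near the center is then $\frac{4\pi}{3}\kappa^2(\rho-\sigma)r$, where $\rho$ is the central rest mass density.

In an orthonormal frame with $e_1$ pointing outward, we have $e_1(S)=\mu^2r^2\phi^0/\kappa$ and $e_0(S)=-\mu^2r^2\phi^1/\kappa$. The divergence of $r^{-2}\nabla S$ is thus proportional to the curl of $\phi_\mu$, and equals $-\mu^2E/\kappa$. This gives the exact equation
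\begin{align}
LS=-\mu^2M,\qquad LZ\equiv r^2\nabla\cdot(r^{-2}\nabla Z)-\mu^2Z.\label{eq:L}
\end{align}

Choose a sphere $\Sigma$ of radius $R$. The radial light rays from the center to $\Sigma$ and back bound a triangle in the $(t_-,t_+)$ plane, whose third side is a segment of the central world line. Within this triangle we assume, for some constants $\lambda>0$ and $\rho_*\ge0$, that
\begin{align}
\varrho\ge p_r,\qquad0\le\gamma\le\mu^2-\lambda^2,\qquad0\le M\le\frac{4\pi}{3}\rho_*r^3.\label{eq:hyp}
\end{align}
The first condition follows from the dominant energy condition. The second holds with $\lambda=0.98\mu$ for mean enclosed densities up to $1~M_\odot/{\rm pc}^3$. Nothing is assumed outside the triangle.

We use the following maximum principle. Suppose that $Z/r^3$ is regular and positive on the central segment, and that $LZ\ge0$ in the triangle. Then $Z(\Sigma)>0$. To see this, put $z=Z/r$. Equations (\ref{eq:einstein})--(\ref{eq:hyp}) give
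\begin{align}
\Box z=Vz+\frac{LZ}{r},\qquad V=\mu^2+\frac{2|\nabla r|^2}{r^2}-\frac{\Box r}{r}\ge\lambda^2+\frac2{r^2}>0.
\end{align}
Both $z$ and its first derivatives vanish at the center. The value of $z$ at any point is therefore $\frac14\iint\Omega^2\,\Box z\,dt_-dt_+$, taken over the corresponding triangle of that point. Near the center, but off it, $z>0$. If $z\le0$ at some point off the center, choose such a point with the least value of $t_+-t_-$. Inside its triangle $z>0$, hence $\Box z>0$. The integral is then positive, which is a contradiction.

We also need two comparison functions. The function $F$ of (\ref{eq:P}) satisfies $F_{xx}-2F_x/x=F$ and $F_x\ge0$. It also satisfies $xF_x\le(3+x^2)F$. Indeed, its Taylor series is $\sum_{k\ge1}c_kx^{2k+1}$ with $c_k=2k/(2k+1)!$, and $(2k-2)c_k=c_{k-1}/(2k+1)$. Using (\ref{eq:einstein}) and (\ref{eq:hyp}), with $x=\lambda r$, we obtain
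\begin{align}
L\,r^3&=3r^2\Box r-\mu^2r^3\le-\lambda^2r^3,\\
L\,F(\lambda r)&\le(\lambda^2-\mu^2)F+\frac\gamma3\left(xF_x-x^2F\right)\le(\lambda^2-\mu^2+\gamma)F\le0.
\end{align}

Let ${\cal E}_\Sigma$ be the energy density of the vector field on $\Sigma$, for any radially moving observer. There, $|S-M|=R^2|E|/\kappa\le R^2\sqrt{8\pi{\cal E}_\Sigma}/\kappa$. Define
\begin{align}
b=\frac{R^2\sqrt{8\pi{\cal E}_\Sigma}}{\kappa F(\lambda R)},\qquad\delta=\frac{\lambda^3b}{4\pi},\qquad\rho_1=\frac{\mu^2}{\lambda^2}\,\rho_*.
\end{align}
Then $|S-M|\le bF(\lambda R)$ on $\Sigma$, and $bF(\lambda r)/r^3\to4\pi\delta/3$ at the center.

If $\sigma<-\delta$ on the whole central segment, the maximum principle applies to $Z=-S-bF(\lambda r)$. It gives $M-S\ge-S>bF(\lambda R)$ on $\Sigma$, which is impossible. If $\sigma>\rho_1+\delta$ on the whole segment, it applies to $Z=S-\frac{4\pi}3\rho_1r^3-bF(\lambda r)$. It gives $S-M>bF(\lambda R)$ on $\Sigma$, which is also impossible. By continuity, there is an instant on the segment at which
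\begin{align}
-\delta\le\sigma\le\frac{\mu^2}{\lambda^2}\,\rho_*+\delta.\label{eq:band}
\end{align}
Thus the central field cannot stay outside this range for the round-trip light time to $\Sigma$. A field that is steady over that time always lies within it.

In a cavity free of matter, $\rho_*=0$, and (\ref{eq:band}) bounds the vector force near the center by
\begin{align}
\frac{4\pi}{3}\kappa^2\delta\,r=\frac{\lambda^3R^2r}{3F(\lambda R)}\,\kappa\sqrt{8\pi{\cal E}_\Sigma}\simeq\frac23\lambda^2Rr\,e^{-\lambda R}\,\kappa\sqrt{8\pi{\cal E}_\Sigma},
\end{align}
where the last form is for $\lambda R\gg1$. This has the same form as (\ref{eq:far}), now with the back-reaction on the metric included.

\section{Conclusions}

The failure of Birkhoff's theorem in MOG is confined to the neighborhood of a galaxy. After an average over a small fraction of an orbit, the potential of the vector field is a positive integral over the matter within a distance $R$, plus a remainder of order $\mu Re^{-\mu R}$. This holds for any distribution and motion of matter and for any earlier history of the universe. For $R=2$~Mpc and $\Delta\le1$, the remainder is ten orders of magnitude below the earlier estimate \cite{MT} of the effect of outside matter.

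That estimate is due to nearby matter, and we have shown that it is the sharp upper bound for environments no denser than $\rho_0$. Dense surroundings or a close companion can produce a much larger effect, reaching several per cent at 50~kpc. Its mean direction is always inward, opposite to that of the EFE in MOND.

Our results assume constant $\alpha$ and $\mu$. The bounds without symmetry hold on a prescribed FLRW background, while the nonlinear bound requires spherical symmetry and concerns the field at the center. Ordinary Newtonian tides, which average to zero over a sphere, act on individual galaxies in addition to the forces bounded here.

\end{document}
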